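\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Pol}{P}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\title{\bf Polynomial crystallographic actions\\ of virtually polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of J.~Der\'e realizes every morphism between virtually polycyclic groups by an affine map if the groups are given with translation-like NIL-affine crystallographic actions, and by a polynomial map if the actions are polynomial of bounded degree. We extend this result to arbitrary polynomial crystallographic actions, by proving that in every dimension such an action automatically has bounded degree. In particular, the uniqueness theorem of Benoist and Dekimpe holds without any hypothesis on the degrees. The method is to interpolate between the degree functions of different polynomial coordinate systems and to count dimensions in the resulting families.
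\end{abstract}

\section{Introduction}

By a theorem of K.~Dekimpe and P.~Igodt \cite{DI}, each virtually polycyclic group $\Gamma$ has a polynomial crystallographic action, that is, a properly discontinuous and cocompact action $\rho\colon \Gamma \to \Pol(\R^n)$. Here $\Pol(\R^n)$ is the group of polynomial bijections of $\R^n$ with polynomial inverse. Their actions have \emph{bounded degree}, meaning that
$$\sup_{\gamma \in \Gamma} \deg \rho(\gamma) < \infty.$$
The same is true for NIL-affine actions, where $\R^n$ is a $1$-connected nilpotent Lie group $N$ in exponential coordinates and $\rho$ takes values in $\Aff(N) = N \rtimes \Aut(N)$.

The rigidity theory of these actions has been built on the bounded degree hypothesis, because this hypothesis is what makes the Zariski closure of $\rho(\Gamma)$ an algebraic group. Extending work of Fried and Goldman \cite{FG} on affine actions, Y.~Benoist and K.~Dekimpe \cite{BD} proved that two polynomial crystallographic actions of $\Gamma$ of bounded degree are polynomially conjugate. J.~Der\'e \cite{De} then treated arbitrary group morphisms, generalizing a result of K.B.~Lee \cite{Lee}. His main theorem states that a morphism between virtually polycyclic groups is induced by an affine map when both crystallographic actions are NIL-affine and translation-like (see Section \ref{sec:prel}). He deduced that it is induced by a polynomial map when both actions have bounded degree.

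To our knowledge, the hypothesis was known to be superfluous only for $n \leq 2$, see \cite{DekPlane} and also \cite{CL}. In the plane one can use the amalgamated product structure of $\Pol(\R^2)$, which has no known counterpart in higher dimensions. Even the nilpotent case was open, as can be seen from the recent paper \cite{Ka}. Our first result settles the matter in all dimensions.

\begin{Thm}\label{thm:bounded}
Every polynomial crystallographic action $\rho\colon \Gamma \to \Pol(\R^n)$ of a virtually polycyclic group has bounded degree.
\end{Thm}

\noindent Note that nothing is assumed about individual elements: a priori the degree of $\rho(\gamma^k)$ could grow exponentially in $k$ for every $\gamma$ of infinite order.

With this theorem we can extend Der\'e's result to all polynomial crystallographic actions. A map $N_1 \to N_2$ between $1$-connected nilpotent Lie groups is called affine if it has the form $y \mapsto \delta(y) z$, with $\delta\colon N_1 \to N_2$ a continuous group morphism and $z \in N_2$.

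\begin{Thm}\label{thm:main}
Let $\Gamma_1, \Gamma_2$ be virtually polycyclic groups with arbitrary polynomial crystallographic actions $\rho_i\colon \Gamma_i \to \Pol(\R^{n_i})$.
\begin{enumerate}[$(1)$]
\item For every group morphism $\varphi\colon \Gamma_1 \to \Gamma_2$ there is a polynomial map $p\colon \R^{n_1} \to \R^{n_2}$ with
\begin{equation}\label{eq:main}
\rho_2(\varphi(\gamma)) \circ p = p \circ \rho_1(\gamma) \qquad \text{for all } \gamma \in \Gamma_1.
\end{equation}
\item There are polynomial diffeomorphisms from $\R^{n_i}$ to $1$-connected nilpotent Lie groups $N_i$, depending only on $\rho_i$, under which the actions $\rho_i$ become translation-like NIL-affine and all the maps $p$ in $(1)$ become affine. If $\rho_i$ is already translation-like NIL-affine, one can take the identity.
\end{enumerate}
Moreover, statement $(1)$ remains true if $\rho_2$ is any NIL-affine action of any group $\Gamma_2$, not necessarily properly discontinuous or cocompact.
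\end{Thm}

\noindent This contains both \cite[Theorem 1.2]{De} and \cite[Corollary 6.1]{De}. For torsion-free groups it says that every continuous map $\Gamma_1 \backslash \R^{n_1} \to \Gamma_2 \backslash \R^{n_2}$ is homotopic to one that lifts to a polynomial map. Examples \ref{ex:henon} and \ref{ex:rational} show that $(1)$ fails if $\rho_2$ is only a properly discontinuous polynomial action, and also if polynomial maps are replaced by rational ones. Combining Theorem \ref{thm:bounded} with \cite[Theorem 1]{BD} gives unconditional uniqueness.

\begin{Cor}\label{cor:unique}
Any two polynomial crystallographic actions of a virtually polycyclic group are conjugate in $\Pol(\R^n)$.
\end{Cor}

The main difficulty in Theorem \ref{thm:bounded} is to find any infinite subset of $\rho(\Gamma)$ on which the degree is bounded. Every $g \in \Pol(\R^n)$ defines a degree function $f \mapsto \deg(f \circ g)$ on the polynomial ring. We extend the degree functions coming from $\rho(\Gamma)$ to a continuous family with $n$ parameters. Up to scaling, however, degree functions depend on only $n-1$ parameters. A topological argument then produces elements that are far apart in $\Gamma$ but have comparable degree functions, and the quotient of two such elements has small degree.

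Spaces of degree functions, or valuations at infinity, have been used to study polynomial maps by Favre and Jonsson \cite{FJ} in the plane, and by Lamy and Przytycki \cite{LP}, who let the group of tame automorphisms act on an $(n-1)$-dimensional complex of monomial valuations. We need valuations that connect arbitrary coordinate systems, and obtain them from generic translations, in the spirit of the contractions of Berkovich \cite{Be}. The origin of the other ingredients is indicated where they appear.

The paper is organized in the following way. Section \ref{sec:prel} lists the known results on which we rely. The families of degree functions are constructed in Section \ref{sec:degree} and used in Section \ref{sec:sub} to produce normal subgroups on which the degree is bounded. Section \ref{sec:cryst} contains the proof of Theorem \ref{thm:bounded} and Section \ref{sec:main} that of Theorem \ref{thm:main}. In Section \ref{sec:hol} we answer a question from \cite{Ka} about holomorphic actions.

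\section{Preliminaries}\label{sec:prel}

We fix notation and state the results from the literature that are needed later. References to \cite{De} follow the numbering of the arXiv version.

\paragraph{Virtually polycyclic groups}

We write $h(\Gamma)$ for the \textbf{Hirsch length} of a virtually polycyclic group $\Gamma$. Subgroups and quotients of $\Gamma$ are virtually polycyclic and hence finitely generated, and $h(\Gamma) = h(\Delta) + h(\Gamma/\Delta)$ for $\Delta \triangleleft \Gamma$. The group $\Gamma$ has a characteristic subgroup of finite index which is \textbf{poly-$\Z$}, i.e.\ which has a subnormal series with infinite cyclic factors. See \cite[Chapter 1]{Se} for these facts.

An action of $\Gamma$ is \textbf{properly discontinuous} if for every compact set $K$ only finitely many $\gamma$ satisfy $\gamma K \cap K \neq \emptyset$, so a finite kernel is allowed. It is \textbf{crystallographic} if it is also cocompact.

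\begin{Prop}[{\cite[Proposition 5.1]{De}}]\label{prop:hirsch}
If a virtually polycyclic group $\Gamma$ acts properly discontinuously on $\R^k$, then $h(\Gamma) \leq k$, and equality holds exactly when the action is cocompact.
\end{Prop}

\paragraph{Groups of bounded degree}

Throughout, $A = \R[x_1, \ldots, x_n]$ with $n \geq 1$. The degree of $g \in \Pol(\R^n)$ is the largest degree of its components, so $\deg(gg') \leq \deg(g) \deg(g')$. The group $\Pol(\R^n)$ acts on $A$ by $g \cdot f = f \circ g^{-1}$. A representation is \textbf{locally finite} if every vector lies in a finite-dimensional invariant subspace. By looking at the coordinate functions, one sees that a subgroup $\Delta \leq \Pol(\R^n)$ has bounded degree if and only if it acts locally finitely on $A$.

In that case $\Delta$ has a real Zariski closure $\overline{\Delta} \leq \Pol(\R^n)$, see \cite{BD}. It is a \textbf{real algebraic group}, i.e.\ the group of real points of a linear algebraic $\R$-group, and it acts algebraically on $\R^n$. It can be computed in $\GL(V)$ for any finite-dimensional $\Delta$-invariant subspace $V$ that generates the algebra $A$. Consequently, if $g \in \Pol(\R^n)$ normalizes $\Delta$, then conjugation by $g$ is an algebraic automorphism of $\overline{\Delta}$.

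Let $G$ be a virtually solvable real algebraic group. Its unipotent radical $U(G)$ consists of all its unipotent elements, and a morphism $G \to G'$ with Zariski-dense image maps $U(G)$ onto $U(G')$. The group $G$ is \textbf{reductive} if $U(G)$ is trivial. If $G$ is Zariski-connected, then $G = U(G) \rtimes T$ for a Zariski-connected torus $T$.

\begin{Lem}[{\cite[Lemma 4.36]{Ra}, see \cite[Lemma 4.3]{De}}]\label{lem:ragh}
If $\Gamma$ is a virtually polycyclic subgroup of a real algebraic group, then $\dim U(\overline{\Gamma}) \leq h(\Gamma)$.
\end{Lem}

\begin{Lem}[{\cite[Lemmas 2 and 3]{BD}}]\label{lem:BD}
Let $G \leq \Pol(\R^n)$ be a real algebraic group. If $G$ is unipotent, then each orbit of $G$ is closed in $\R^n$ and homeomorphic to a Euclidean space. If $G$ is a Zariski-connected torus, then it has a fixed point in $\R^n$.
\end{Lem}

\paragraph{NIL-affine actions}

Let $N$ be a $1$-connected (connected and simply connected) nilpotent Lie group. We identify $N$ with a vector space by exponential coordinates. The real algebraic group $\Aff(N) = N \rtimes \Aut(N)$ acts on $N$ with bounded degree, the subgroup $N$ acting by left translations. A \textbf{NIL-affine action} is a morphism $\rho\colon \Gamma \to \Aff(N)$. Following \cite{De}, a NIL-affine action of a virtually polycyclic group is \textbf{translation-like} if $U(\overline{\rho(\Gamma)}) \leq N$.

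\begin{Thm}[\cite{DekNIL}]\label{thm:exist}
Every virtually polycyclic group has a NIL-affine crystallographic action.
\end{Thm}

\begin{Thm}[{\cite[Theorem 5.2, Lemma 5.3, Corollary 5.6]{De}}]\label{thm:dere}
Let $\Gamma$ be virtually polycyclic.
\begin{enumerate}[$(1)$]
\item A polynomial crystallographic action of $\Gamma$ of bounded degree is polynomially conjugate to a translation-like NIL-affine action.
\item If $\rho\colon \Gamma \to \Aff(N)$ is translation-like and crystallographic, then $U(\overline{\rho(\Gamma)}) = N$.
\item A reductive subgroup of $\Aff(N)$ fixes a point of $N$.
\end{enumerate}
\end{Thm}

\section{Degree functions on polynomial rings}\label{sec:degree}

This section introduces our main tool. We first show that degree functions have few degrees of freedom, and afterwards that they can nevertheless be joined in continuous families.

\begin{Def}
A \textbf{degree function} on $A$ is a map $\nu\colon A \setminus \{0\} \to \R$, extended by $\nu(0) = -\infty$, which vanishes on the non-zero constants and satisfies
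$$\nu(ff') = \nu(f) + \nu(f'), \qquad \nu(f + f') \leq \max\{\nu(f), \nu(f')\}$$
for all $f, f' \in A$.
\end{Def}

The following lemma is the elementary part of a theorem of Bieri and Groves \cite{BG}.

\begin{Lem}\label{lem:tropical}
Let $B \subseteq A$ be a subalgebra of transcendence degree $m$ over $\R$ and let $\mathcal{F} \subseteq B \setminus \{0\}$ be finite. There are finitely many linear subspaces of $\R^{\mathcal{F}}$, each of dimension at most $m$, whose union contains the vector $(\nu(f))_{f \in \mathcal{F}}$ for every degree function $\nu$.
\end{Lem}

\begin{proof}
We may assume that $|\mathcal{F}| > m$. For every subset $I \subseteq \mathcal{F}$ with $m+1$ elements, fix a non-trivial relation $\sum_\alpha c_\alpha \prod_{f \in I} f^{\alpha_f} = 0$, with distinct exponents $\alpha$ and non-zero $c_\alpha \in \R$. Each term is minus the sum of the others, so the maximum of $\nu$ over the terms is attained at least twice. Hence $(\nu(f))_f$ lies in one of the finitely many hyperplanes
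$$\Big\{ t \in \R^{\mathcal{F}} \;\Big|\; \sum_{f \in I} (\alpha_f - \beta_f)\, t_f = 0 \Big\},$$
where $\alpha \neq \beta$ occur in the relation. Choosing one such hyperplane for each $I$ and intersecting gives finitely many subspaces, whose union contains all the vectors in question. On each of these subspaces any $m+1$ coordinates are linearly dependent, so its dimension is at most $m$.
\end{proof}

Now fix $g_1, \ldots, g_l \in \Pol(\R^n)$. For each $i$ take an $n$-tuple $u_i$ of new variables and let
$$\tau_i(x) = g_i\big(g_i^{-1}(x) + u_i\big)$$
be the translation by $u_i$ in the coordinate system given by $g_i$. For $f \in A$ we expand
\begin{equation}\label{eq:expand}
f\big(\tau_1 \circ \cdots \circ \tau_l(x)\big) = \sum_{\alpha = (\alpha_1, \ldots, \alpha_l)} f_\alpha(x)\, u_1^{\alpha_1} \cdots u_l^{\alpha_l},
\end{equation}
where the $\alpha_i$ are multi-indices and $f_\alpha \in A$. For $f \neq 0$ and $w = (w_1, \ldots, w_l) \in [0,2]^l$ we put
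$$\nu_w(f) = \log_2 \max \big\{ w_1^{|\alpha_1|} \cdots w_l^{|\alpha_l|} \;\big|\; f_\alpha \neq 0 \big\},$$
with the convention $0^0 = 1$. The point of the next proposition is that the constant in $(2)$ does not depend on $l$ or on the degrees of the $g_i$ themselves.

\begin{Prop}\label{prop:family}
The maps $\nu_w$ have the following properties.
\begin{enumerate}[$(1)$]
\item Each $\nu_w$ is a degree function, and $w \mapsto \nu_w(f)$ is continuous on $[0,2]^l$ for every $f \neq 0$.
\item Suppose that $J = \{ j \mid w_j \neq 0\}$ has at most $\mu$ elements and that $\deg(g_j^{-1} g_k) \leq d$ for all $j, k \in J$. If $w_i = 2$, then for all $f \neq 0$
$$\deg(f \circ g_i) \leq \nu_w(f) \leq d^{\mu} \deg(f \circ g_i).$$
\end{enumerate}
\end{Prop}

\begin{proof}
Setting $u_j = 0$ turns $\tau_j$ into the identity. In particular the term of \eqref{eq:expand} with $\alpha = 0$ is $f$, so the maximum defining $\nu_w(f)$ is at least $1$. It is taken over a finite set which is independent of $w$, and continuity follows.

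For the other claims $w$ is fixed. Terms that involve some $u_j$ with $w_j = 0$ do not contribute to the maximum, so we can delete these indices and assume that all $w_j$ are positive. Then $\nu_w$ is the composition of the injective algebra morphism $A \to \R[x, u_1, \ldots, u_l]$ given by \eqref{eq:expand} with the weighted degree in which the variables $x$ have weight $0$ and the variables $u_j$ have weight $\log_2 w_j$. Hence it is a degree function.

The terms of \eqref{eq:expand} that involve no $u_j$ with $j \neq i$ add up to $(f \circ g_i)(g_i^{-1}(x) + u_i)$. This polynomial has degree exactly $\deg(f \circ g_i)$ in $u_i$. As $u_i$ has weight $1$, the lower bound follows.

All weights are at most $1$, so $\nu_w(f)$ is at most the total degree of \eqref{eq:expand} in $u = (u_1, \ldots, u_l)$. Define
$$z_l = g_l^{-1}(x) + u_l, \qquad z_j = (g_j^{-1} g_{j+1})(z_{j+1}) + u_j \quad \text{for } j < l.$$
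By descending induction, $\tau_j \circ \cdots \circ \tau_l(x) = g_j(z_j)$ and $z_j$ has degree at most $d^{\,l-j}$ in $u$. Therefore \eqref{eq:expand} equals $(f \circ g_i)\big((g_i^{-1} g_1)(z_1)\big)$ and has degree at most $d^{\,l} \deg(f \circ g_i)$ in $u$. After the deletion we have $l \leq \mu$, which gives the upper bound.
\end{proof}

\begin{Ex}
Take $n = l = 2$, with $g_1$ the identity and $g_2(x_1,x_2) = (x_1 + x_2^2, x_2)$. Let $w$ run along the edges of $[0,2]^2$ from $(2,0)$ via $(2,2)$ to $(0,2)$. The vector $\big(\nu_w(x_1), \nu_w(x_2), \nu_w(x_1 - x_2^2)\big)$ then moves from $(1,1,2)$ via $(2,1,2)$ to $(2,1,1)$. This path joins the usual degree to the degree function $f \mapsto \deg(f \circ g_2)$.
\end{Ex}

\section{Constructing bounded subgroups}\label{sec:sub}

In this section we show that a virtually polycyclic group of large Hirsch length cannot act on a polynomial ring without having an infinite subgroup of bounded degree. The proof of Theorem \ref{thm:bounded} requires a relative version, so we work with the following data:
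\begin{itemize}
\item a virtually polycyclic group $\Gamma \leq \Pol(\R^n)$ and a normal subgroup $\Delta$ of bounded degree, with quotient $Q = \Gamma/\Delta$;
\item a $\Gamma$-invariant subalgebra $B \subseteq A$ of transcendence degree $m \geq 1$ on which $\Delta$ acts trivially.
\end{itemize}
The action of $\Gamma$ on $\R^n$ is not assumed to be properly discontinuous or cocompact. The group $Q$ acts on $B$.

\begin{Def}
A subset $S \subseteq Q$ is \textbf{bounded} if for every $f \in B$ the elements $s \cdot f$ with $s \in S \cup S^{-1}$ span a finite-dimensional space, or equivalently have bounded degree.
\end{Def}

Finite sets are bounded, and so are subsets, inverses and products $SS'$ of bounded sets. The algebra $B$ need not be finitely generated, but its field of fractions is a subfield of $\R(x_1, \ldots, x_n)$ and hence a finitely generated extension of $\R$. We fix non-constant elements $f_1, \ldots, f_r \in B$ that generate this field.

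\begin{Lem}\label{lem:test}
A subset $S \subseteq Q$ is bounded as soon as the degrees of the $s \cdot f_j$, with $s \in S \cup S^{-1}$ and $1 \leq j \leq r$, are bounded.
\end{Lem}

\begin{proof}
Every non-zero $f \in B$ satisfies $fb = a$ for some non-zero $a, b \in \R[f_1, \ldots, f_r]$. Then $s \cdot f$ divides $s \cdot a$, which is a fixed polynomial in the $s \cdot f_j$.
\end{proof}

Our goal is the following result.

\begin{Thm}\label{thm:normal}
If $h(Q) \geq m$, then $Q$ has an infinite bounded normal subgroup.
\end{Thm}

The topological input is a form of Gromov's observation \cite{Gr} that a uniformly contractible manifold cannot be mapped to a space of lower dimension with uniformly bounded fibers. We include a proof in the case that we need.

\begin{Lem}\label{lem:width}
Let $Q \to \Aff(N)$ be a crystallographic action with $k = \dim N \geq 1$, and let $C \subseteq N$ be compact. There is a closed ball $D \subseteq N$ with the following property. Every continuous map $\Phi\colon D \to X$ to a compact metric space of covering dimension less than $k$ has a fiber which is contained in no translate $qC$, $q \in Q$.
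\end{Lem}

\begin{proof}
The smooth map
$$c\colon N \times N \times [0,1] \to N, \qquad c(y,y',t) = y \exp\big(t \log(y^{-1}y')\big),$$
satisfies $c(y,y',0) = y$, $c(y,y',1) = y'$ and $c(qy,qy',t) = q\,c(y,y',t)$ for $q \in Q$. Choose a non-empty bounded open set $O \supseteq C$. Let $C_0$ be the union of the finitely many translates of its closure that meet this closure, and put $C_{i+1} = c(C_i \times C_i \times [0,1])$. This is an increasing sequence of compact sets. Let $D_0$ be a closed ball, and let $D$ be a closed ball whose interior contains $D_0$ and the finitely many translates of $C_k$ that meet $D_0$.

Suppose that every fiber of $\Phi\colon D \to X$ lies in a translate of $C$. If $\Phi^{-1}(z) \subseteq qO$, then $X \setminus \Phi(D \setminus qO)$ is an open neighborhood of $z$ whose preimage lies in $qO$. As $\dim X < k$, the cover of $X$ by these neighborhoods has a finite open refinement in which each point lies in at most $k$ sets. Pulling it back, we get a cover of $D$ by non-empty relatively open sets $V_1, \ldots, V_l$, each contained in a translate of $O$, such that each point lies in at most $k$ of them. Pick points $y_a \in V_a$ and a subordinate partition of unity $(\lambda_a)$.

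Define maps $\beta_a$ on the standard simplices $\{t_i \geq 0,\ t_1 + \cdots + t_a = 1\}$ by $\beta_1(1) = y_1$ and
$$\beta_a(t_1, \ldots, t_a) = c\left( \beta_{a-1}\Big( \frac{t_1}{1 - t_a}, \ldots, \frac{t_{a-1}}{1 - t_a} \Big), y_a, t_a \right),$$
with value $y_a$ when $t_a = 1$. Inductively $\beta_a$ is continuous, since $\beta_{a-1}$ has compact image and $c(\,\cdot\,, y_a, 1)$ is constant. We obtain a continuous map
$$\Psi\colon D \to N, \qquad \Psi(y) = \beta_l(\lambda_1(y), \ldots, \lambda_l(y)).$$
If $a_1 < \cdots < a_j$ are the indices with $\lambda_a(y) \neq 0$, then $j \leq k$ and
\begin{equation}\label{eq:cone}
\Psi(y) = c\big( \cdots c\big(c(y_{a_1}, y_{a_2}, s_2), y_{a_3}, s_3\big) \cdots, y_{a_j}, s_j \big)
\end{equation}
for some $s_2, \ldots, s_j \in [0,1]$. So $\Psi(D)$ is covered by finitely many smooth images of cubes of dimension less than $k$, and has measure zero.

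On the other hand, let $y \in D$ and choose $q$ with $y \in qO$. Each point $y_{a_i}$ in \eqref{eq:cone} lies in a translate of $O$ containing $y$, and hence in $qC_0$. Thus $\Psi(y) \in qC_{k-1}$, and the path $t \mapsto c(y, \Psi(y), t)$ stays in $qC_k$. If $y \in \partial D$, this translate of $C_k$ misses $D_0$ by the choice of $D$. So $\Psi$ is homotopic to the inclusion of $D$ through maps that keep $\partial D$ away from $D_0$. By homotopy invariance of the Brouwer degree $D_0 \subseteq \Psi(D)$, which is a contradiction.
\end{proof}

We now apply this lemma to the families of the previous section. This is the central step of the paper.

\begin{Prop}\label{prop:subset}
If $h(Q) \geq m$, then $Q$ has an infinite bounded subset.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:exist} and Proposition \ref{prop:hirsch} there is a crystallographic action $Q \to \Aff(N)$ with $\dim N = h(Q)$. The group $N$ only serves as a parameter space. Choose a compact set $K \subseteq N$ with $QK = N$, and a continuous function $\theta\colon N \to [0,2]$ with compact support $K'$ which equals $2$ on $K$. The set $E = \{ q \in Q \mid qK' \cap K' \neq \emptyset \}$ is finite, say with $\mu$ elements. Its preimage in $\Gamma$ is a finite union of cosets of $\Delta$, so the degree is bounded on this preimage by some $d$. Put $\kappa = d^\mu \max_j \deg f_j$ and
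$$S = \big\{ s \in Q \;\big|\; \deg(s \cdot f_j) \leq \kappa^2 \text{ and } \deg(s^{-1} \cdot f_j) \leq \kappa^2 \text{ for all } j \big\}.$$
This set is bounded by Lemma \ref{lem:test}. Assume that it is finite, and let $D$ be the ball that Lemma \ref{lem:width} provides for the compact set $C = SK$.

Let $q_1, \ldots, q_l$ be the elements $q \in Q$ with $qK' \cap D \neq \emptyset$, and choose lifts $g_1, \ldots, g_l \in \Gamma$. For $y \in D$, let $\nu_y$ be the degree function of Proposition \ref{prop:family} for these lifts and the weights $w_i = \theta(q_i^{-1}y)$. If $w_j$ and $w_k$ are non-zero, then $y \in q_jK' \cap q_kK'$ and so $q_j^{-1}q_k \in E$. Hence at most $\mu$ weights are non-zero, and $\deg(g_j^{-1}g_k) \leq d$ for the corresponding indices. If $y \in qK$, then $q = q_i$ for some $i$ and $w_i = 2$. Proposition \ref{prop:family} therefore gives
\begin{equation}\label{eq:compare}
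\deg(q^{-1} \cdot f) \leq \nu_y(f) \leq d^\mu \deg(q^{-1} \cdot f) \qquad \text{for } y \in D \cap qK,\ f \in B \setminus \{0\}.
\end{equation}

Let $\mathcal{F} = \{ q_i \cdot f_j \mid 1 \leq i \leq l,\ 1 \leq j \leq r\}$ and $v(y) = (\nu_y(f))_{f \in \mathcal{F}}$. The elements of $\mathcal{F}$ are non-constant, so by \eqref{eq:compare} all coordinates of $v(y)$ are at least $1$. Thus
$$\Phi(y) = \frac{v(y)}{\|v(y)\|}$$
defines a continuous map on $D$. By Lemma \ref{lem:tropical} it takes values in a finite union of spheres of dimension at most $m - 1 < \dim N$.

Suppose that $\Phi(y) = \Phi(y')$ with $y \in qK$ and $y' \in q'K$. Then $\nu_y = \lambda \nu_{y'}$ on $\mathcal{F}$ for some $\lambda > 0$, and all $q \cdot f_j$ and $q' \cdot f_j$ belong to $\mathcal{F}$. From \eqref{eq:compare} we first get
$$\lambda \leq \lambda\, \nu_{y'}(q \cdot f_1) = \nu_y(q \cdot f_1) \leq \kappa,$$
and then, for every $j$,
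$$\deg(q^{-1}q' \cdot f_j) \leq \nu_y(q' \cdot f_j) = \lambda\, \nu_{y'}(q' \cdot f_j) \leq \kappa^2.$$
Exchanging $y$ and $y'$ gives the same bound for $q'^{-1}q$. So $q^{-1}q' \in S$, and $y' \in qSK = qC$. We have shown that the whole fiber of $\Phi$ through $y$ lies in $qC$. As $y$ was arbitrary, this contradicts the choice of $D$.
\end{proof}

It remains to pass from a bounded subset to a bounded subgroup. Results of this type for irreducible algebraic families of automorphisms are proved in \cite{CRX} in the commutative case and in \cite{CKRS} in the solvable case. For polycyclic groups there is a direct argument, based on the following lemma.

\begin{Lem}\label{lem:units}
Let $R$ be a finitely generated commutative $\C$-algebra and $s_1, s_2, \ldots$ an infinite sequence of units in a finite-dimensional subspace $V \subseteq R$. Then $s_i^{-1}s_j$ is algebraic over $\C$ for some $i \neq j$.
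\end{Lem}

\begin{proof}
For each of the finitely many minimal primes $\mathfrak{p}$ of $R$, let $X_{\mathfrak{p}}$ be the normalization of a projective closure of the affine variety with coordinate ring $R/\mathfrak{p}$. A unit of $R$ defines a rational function on $X_{\mathfrak{p}}$ whose divisor is supported on the finitely many prime divisors at infinity. Functions with pairwise different orders along a prime divisor are linearly independent, so the order of the $s_i$ along each of these divisors takes at most $\dim V$ values. Hence there are $i \neq j$ such that $s_i$ and $s_j$ have the same divisor on every $X_{\mathfrak{p}}$. Then $s_i^{-1}s_j$ is equal to a constant $c_{\mathfrak{p}}$ modulo each $\mathfrak{p}$, and $\prod_{\mathfrak{p}} (s_i^{-1}s_j - c_{\mathfrak{p}})$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Call a subgroup of $Q$ \emph{rich} if it contains an infinite bounded subset. The group $Q$ is rich by Proposition \ref{prop:subset}. Since translates of bounded sets are bounded, a subgroup is rich as soon as one of its cosets contains an infinite bounded subset. In particular, finite index subgroups of rich subgroups are rich.

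Let $H$ be a rich normal subgroup of $Q$ of minimal Hirsch length. After passing to a characteristic subgroup of finite index, we may assume that $H$ is poly-$\Z$. Being infinite, $H$ maps onto $\Z$. So $[H,H]$ is a normal subgroup of $Q$ of smaller Hirsch length, and is not rich. Let $S \subseteq H$ be infinite and bounded. For each $a \in H$, the set $\{s^{-1}asa^{-1} \mid s \in S\}$ is a bounded subset of $[H,H]$ and is therefore finite. Applying this to a finite generating set of $H$, we see that the elements of $S$ induce only finitely many inner automorphisms of $H$. Thus infinitely many of them lie in one coset of the center $Z$ of $H$. We conclude that $Z$ is rich. It is also free abelian of finite rank and normal in $Q$.

Let $W$ be the $\C[Z]$-submodule of $B \otimes \C$ generated by $f_1, \ldots, f_r$, and let $R$ be the image of $\C[Z]$ in the algebra of linear endomorphisms of $W$. Since $R$ is commutative, the linear map
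$$R \to W^r, \qquad \xi \mapsto (\xi f_1, \ldots, \xi f_r)$$
is injective. So the image in $R$ of an infinite bounded subset of $Z$ spans a finite-dimensional space. By Lemma \ref{lem:units} there is an element $z \neq 1$ of $Z$ whose image in $R$ is algebraic over $\C$. The positive and negative powers of an algebraic unit span a finite-dimensional space, so $\langle z \rangle$ is bounded by Lemma \ref{lem:test}.

Finally, let $Q_0$ be the set of all elements of $Z$ that generate a bounded subgroup. It is a subgroup because $\langle ab \rangle \subseteq \langle a \rangle \langle b \rangle$ for $a, b \in Z$. It is normal in $Q$ because conjugates of bounded sets are bounded, and it is infinite because it contains $z$. As a finitely generated abelian group, $Q_0$ is a product of finitely many of its cyclic subgroups, and hence it is bounded.
\end{proof}

The case $\Delta = 1$ and $B = A$ deserves a separate statement.

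\begin{Cor}
Every virtually polycyclic subgroup of $\Pol(\R^n)$ of Hirsch length at least $n$ has an infinite normal subgroup of bounded degree.
\end{Cor}

\noindent For instance, a free abelian subgroup of $\Pol(\R^n)$ in which all non-trivial elements have unbounded degree growth has rank at most $n-1$. This resembles the bound of Dinh and Sibony \cite{DS} for abelian groups of automorphisms of positive entropy of compact K\"ahler manifolds.

\section{Degrees of crystallographic actions}\label{sec:cryst}

We will apply Theorem \ref{thm:normal} to a normal subgroup $\Delta$ of bounded degree which is as large as possible, taking for $B$ the invariants of the unipotent radical of $\overline{\Delta}$. Two lemmas are needed. The first one will show that $\Delta$ acts trivially on $B$. For affine actions, statements of this kind go back to Goldman and Hirsch \cite{GH}.

\begin{Lem}\label{lem:dense}
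Let $\Gamma \leq \Pol(\R^n)$ be a virtually polycyclic group acting crystallographically. Then $\R^n$ is the only non-empty $\Gamma$-invariant real algebraic subset of $\R^n$.
\end{Lem}

\begin{proof}
Suppose that $Y \neq \R^n$ is such a subset, so $\dim Y < n$. We use homology with coefficients in $\F_2$. A real algebraic set has the homotopy type of a finite complex \cite[Chapter 9]{BCR}, so $H_*(Y)$ is finite. After passing to a subgroup of finite index, we may assume that $\Gamma$ is torsion-free and acts trivially on $H_*(Y)$. Then $M = \Gamma \backslash \R^n$ is a closed aspherical real analytic manifold, and thus $H_n(\Gamma) = \F_2$ and $H_i(\Gamma) = 0$ for $i > n$.

Let $k \geq 0$ be maximal with $H_k(Y) \neq 0$. In the Cartan--Leray spectral sequence
$$E^2_{i,j} = H_i(\Gamma) \otimes H_j(Y) \Longrightarrow H_{i+j}(\Gamma \backslash Y)$$
of the covering $Y \to \Gamma \backslash Y$, all terms with $i > n$ or $j > k$ vanish. So the non-zero term $E^2_{n,k}$ survives and $H_{n+k}(\Gamma \backslash Y) \neq 0$. But $\Gamma \backslash Y$ is a closed analytic subset of $M$ of dimension less than $n$, and by \cite{Lo} it is homeomorphic to a simplicial complex of that dimension. This is a contradiction.
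\end{proof}

The second lemma carries a bound on the invariants over to the whole polynomial ring.

\begin{Lem}\label{lem:lift}
Let $U \leq \Pol(\R^n)$ be a unipotent real algebraic group and let $H \leq \Pol(\R^n)$ be a finitely generated group that normalizes $U$. If $H$ acts locally finitely on the algebra of invariants $A^U$, then $H$ has bounded degree.
\end{Lem}

\begin{proof}
We first note that an $H$-module $V$ is locally finite if it has a submodule $V'$ such that $V'$ and $V/V'$ are locally finite. Indeed, any given vector lies in a finite-dimensional subspace $W$ whose image in $V/V'$ is invariant. For each $s$ in a finite symmetric generating set of $H$ we have $sW \subseteq W + V'$. Hence there is a finite-dimensional invariant subspace $W' \subseteq V'$ with $sW \subseteq W + W'$ for all these $s$, and then $W + W'$ is invariant.

The Lie algebra $\mathfrak{u}$ of $U$ is a finite-dimensional space of derivations of $A$, on which $H$ acts by conjugation. Define $H$-submodules of $A$ by
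$$A_0 = \{ f \mid \mathfrak{u} f = 0 \} = A^U, \qquad A_{j+1} = \{ f \mid \mathfrak{u} f \subseteq A_j \}.$$
Every $f \in A$ lies in a finite-dimensional algebraic representation of the unipotent group $U$, so $A$ is the increasing union of the $A_j$. The map
$$A_{j+1} \to \Hom(\mathfrak{u}, A_j), \qquad f \mapsto (\xi \mapsto \xi f)$$
is $H$-equivariant with kernel $A_0$. If $A_j$ is locally finite, then so is $\Hom(\mathfrak{u}, A_j) = \mathfrak{u}^* \otimes A_j$, and hence also $A_{j+1}$ by the first paragraph. By induction $A$ is locally finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We replace $\Gamma$ by its image in $\Pol(\R^n)$. By Proposition \ref{prop:hirsch}, $h(\Gamma) = n$. Among the normal subgroups of $\Gamma$ of bounded degree, choose $\Delta$ with maximal Hirsch length $k$, and let $G = \overline{\Delta}$. The group $\Gamma$ normalizes $G$ and its Zariski identity component. After intersecting $\Delta$ with this component, which does not change $k$, we may assume that $G$ is Zariski-connected. So $G = U \rtimes T$ with $U = U(G)$ and $T$ a Zariski-connected torus. Since $\Gamma$ normalizes $U$, the algebra $B = A^U$ is $\Gamma$-invariant. By Lemma \ref{lem:BD} the torus $T$ fixes a point $x_0 \in \R^n$, and then $Gx_0 = Ux_0$.

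We first show that $\Delta$ acts trivially on $B$. The real algebraic set
$$Y = \{ x \in \R^n \mid f(gx) = f(x) \text{ for all } f \in B,\ g \in G \}$$
contains $x_0$. It is $\Gamma$-invariant, since for $x \in Y$ and $\gamma \in \Gamma$ we have
$$f(g\gamma x) = (f \circ \gamma)(\gamma^{-1} g \gamma x) = (f \circ \gamma)(x) = f(\gamma x).$$
By Lemma \ref{lem:dense} we get $Y = \R^n$, as required.

Next we bound the transcendence degree $m$ of $B$. The group $\Delta$ acts properly discontinuously on $Gx_0 = Ux_0$, which is homeomorphic to a Euclidean space. By Proposition \ref{prop:hirsch} this orbit has dimension at least $k$. So the vector fields in the Lie algebra of $U$ span a space of dimension at least $k$ at $x_0$, and hence at all nearby points. The differentials of the elements of $B$ vanish on these vector fields. Algebraically independent polynomials have linearly independent differentials on a dense open set, and therefore
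$$m \leq n - k = h(\Gamma/\Delta).$$

Suppose that $m \geq 1$. Theorem \ref{thm:normal} then gives an infinite bounded normal subgroup of $\Gamma/\Delta$. Its preimage $\Delta' \triangleleft \Gamma$ is finitely generated, normalizes $U$ and acts locally finitely on $B$. By Lemma \ref{lem:lift} it has bounded degree. Since $h(\Delta') > k$, this contradicts the choice of $\Delta$. Hence $m = 0$, which means that $A^U = \R$. Now Lemma \ref{lem:lift} applies with $H = \Gamma$ and shows that $\Gamma$ has bounded degree.
\end{proof}

\section{Group morphisms and polynomial maps}\label{sec:main}

We turn to Theorem \ref{thm:main}. By the previous section we may work with translation-like actions, and the next proposition describes all equivariant polynomial maps from such an action to an arbitrary NIL-affine one. The device of taking the Zariski closure of a graph is due to Raghunathan \cite[Lemma 4.41]{Ra} and is also used in \cite[Theorem 4.6]{De}. Working directly with this closure, instead of extending the morphism to algebraic hulls, removes all conditions on the second action. If that action is obtained from a translation-like crystallographic one, we recover \cite[Theorem 6.6]{De}.

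\begin{Prop}\label{prop:graph}
Let $\rho\colon \Gamma \to \Aff(N)$ be a translation-like crystallographic action of a virtually polycyclic group and let $\sigma\colon \Gamma \to \Aff(N')$ be any NIL-affine action. There exist a reductive subgroup $L \leq \Aff(N')$ and a morphism of real algebraic groups $\delta\colon N \to U(\overline{\sigma(\Gamma)})$ with the following property. The polynomial maps $p\colon N \to N'$ with $\sigma(\gamma) \circ p = p \circ \rho(\gamma)$ for all $\gamma \in \Gamma$ are exactly the maps
$$p(y) = \delta(y) \cdot z,$$
where $z \in N'$ is a fixed point of $L$. In particular such maps exist, and they are all affine if $\sigma$ is translation-like.
\end{Prop}

\begin{proof}
Let $H$ be the real Zariski closure of $\{ (\rho(\gamma), \sigma(\gamma)) \mid \gamma \in \Gamma \}$ in $\Aff(N) \times \Aff(N')$, with projections $\pi$ and $\pi'$. By Theorem \ref{thm:dere}(2) we have $\pi(U(H)) = U(\overline{\rho(\Gamma)}) = N$. By Lemma \ref{lem:ragh} and Proposition \ref{prop:hirsch}, $\dim U(H) \leq h(\Gamma) = \dim N$. Unipotent groups have no non-trivial finite subgroups, so $\pi$ restricts to an isomorphism $U(H) \to N$. Let $\iota$ be its inverse and put $\delta = \pi' \circ \iota$.

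Let $H_e$ be the stabilizer of $e \in N$ for the action of $H$ through $\pi$. Since $U(H)$ acts simply transitively on $N$, we have $H = U(H) \rtimes H_e$. Hence $H_e$ is reductive, and so is the Zariski closure $L$ of $\pi'(H_e)$.

If $p$ is an equivariant polynomial map, then the condition $\pi'(g) \circ p = p \circ \pi(g)$ is Zariski-closed in $g$ and therefore holds for all $g \in H$. Taking $g \in H_e$ shows that $z = p(e)$ is fixed by $L$, and taking $g = \iota(y)$ shows that $p(y) = \delta(y) \cdot z$. Conversely, if $z$ is fixed by $L$, then $\pi(g) \cdot e \mapsto \pi'(g) \cdot z$ is a well-defined $H$-equivariant map $N \to N'$. It sends $y$ to $\delta(y) \cdot z$ and is thus polynomial.

The group $L$ has a fixed point by Theorem \ref{thm:dere}(3). If $\sigma$ is translation-like, then $\delta$ takes values in the group $N'$ of left translations, so $p(y) = \delta(y) z$ is affine.
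\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The actions $\rho_i$ have bounded degree by Theorem \ref{thm:bounded}. By Theorem \ref{thm:dere}(1), each of them becomes a translation-like action on some $N_i$ after a polynomial conjugation, for which we take the identity if $\rho_i$ is already of this form. Given $\varphi$, the action $\sigma = \rho_2 \circ \varphi$ is translation-like as well, because every unipotent element of $\overline{\sigma(\Gamma_1)}$ lies in $U(\overline{\rho_2(\Gamma_2)}) = N_2$. Proposition \ref{prop:graph}, applied to $\rho_1$ and $\sigma$, now gives $(1)$ and $(2)$.

For the last statement we conjugate only $\rho_1$ and apply the existence part of Proposition \ref{prop:graph} to the NIL-affine action $\rho_2 \circ \varphi$.
\end{proof}

We end this section with two examples that mark the limits of our results. The first shows that cocompactness cannot be omitted for polynomial actions, either in Theorem \ref{thm:bounded} or for $\rho_2$ in Theorem \ref{thm:main}.

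\begin{Ex}\label{ex:henon}
The map $g(x,y,z) = (x+1,\ z,\ z^2 - y + x)$ lies in $\Pol(\R^3)$. Its first coordinate shows that it generates a properly discontinuous action of $\Z$, and $\deg g^k = 2^k$ for $k \geq 0$. Let $\Z$ also act on $\R$ by translations. An equivariant polynomial map $p = (p_1,p_2,p_3)\colon \R \to \R^3$ would satisfy $p_1(t) = t + c$ for some constant $c$, and
$$p_3(t+1) + p_3(t-1) = p_3(t)^2 + t + c.$$
The right-hand side always has larger degree than the left-hand side, so no such map exists.
\end{Ex}

The second example shows that the theorems do not extend to rational diffeomorphisms.

\begin{Ex}\label{ex:rational}
The commuting maps
$$a(x,y) = \Big(x+1,\ y + \frac{1}{1+x^2}\Big), \qquad b(x,y) = (x,\ y+1)$$
generate a crystallographic action of $\Z^2$ on $\R^2$. Suppose that there is an equivariant rational map to the standard action by translations, with second component $f$. From $f \circ b = f + 1$ we get $f = y + f_0(x)$ with $f_0$ rational, and then $f \circ a = f$ reads
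$$f_0(x) - f_0(x+1) = \frac{1}{1+x^2}.$$
The residues at the points of $\sqrt{-1} + \Z$ add up to zero on the left but not on the right, a contradiction.
\end{Ex}

\section{Application to holomorphic actions}\label{sec:hol}

S.~Kanda \cite{Ka} studies crystallographic actions of finitely generated torsion-free nilpotent groups on $\C^n$ by complex polynomial automorphisms. He proves in \cite[Theorem 1.8]{Ka} that if such an action has bounded degree, then the real Mal'cev completion of the group carries a left-invariant complex structure for which it is biholomorphic to $\C^n$. He points out that without the degree hypothesis even the existence of a left-invariant complex structure was not known. A complex polynomial automorphism of $\C^n$ is an element of $\Pol(\R^{2n})$ of the same degree, so Theorem \ref{thm:bounded} supplies the missing hypothesis.

\begin{Cor}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group which acts crystallographically on $\C^n$ by complex polynomial automorphisms. Then the real Mal'cev completion of $\Gamma$ has a left-invariant complex structure for which it is biholomorphic to $\C^n$.
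\end{Cor}

\end{document}
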